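\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs,bm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\erf}{erf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dH}{\,d\mathscr{H}^n}
\newcommand{\Dt}{\partial_t^{\perp}}
\renewcommand{\vec}[1]{\bm{#1}}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Sharp gradient estimates for mean curvature flow]{Sharp gradient estimates for mean curvature flow with transport terms and Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider graphs that move by mean curvature and a transport term, with Neumann conditions on an arbitrary smooth bounded domain. We bound the growth of the angle of inclination by the scale invariant norm $L^{q,1}_tL^{p,\infty}_x$ of the transport term, where $\frac np+\frac2q=1$ and $n<p\le\infty$. The constant does not depend on the initial slope. This extends the gradient estimate of Mizuno and Takasao to non-convex domains and to critical exponents, and it determines the order of the existence time. Examples show that the result is optimal among mixed Lorentz spaces, and that a smooth transport term need not admit a global solution.
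\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded domain with smooth boundary and outer unit normal $\nu$. This paper concerns the problem
\begin{equation}\label{eq:1.1}
\left\{
\begin{aligned}
\frac{\partial_tu}{\sqrt{1+|du|^2}}&=\Div\left(\frac{du}{\sqrt{1+|du|^2}}\right)+\vec f(x,u,t)\cdot\vec n,&&x\in\Omega,\ t>0,\\
du\cdot\nu&=0,&&x\in\partial\Omega,\ t>0,\\
u(x,0)&=u_0(x),&&x\in\Omega.
\end{aligned}
\right.
\end{equation}
Here $du$ is the gradient in $x$, the vector $\vec n=(-du,1)/\sqrt{1+|du|^2}$ is the upward normal of the graph $\Gamma_t$ of $u(\cdot,t)$, and $\vec f$ is a given $\R^{n+1}$-valued field. Thus $\Gamma_t$ moves by its mean curvature, is carried along by $\vec f$, and meets $\partial\Omega\times\R$ orthogonally. In models of two-phase flow such as \cite{LST}, $\vec f$ is a fluid velocity for which only integral bounds are available. One therefore asks which integral bounds keep $\Gamma_t$ a Lipschitz graph, and for how long.

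For $\vec f\equiv0$, Huisken \cite{H89} solved \eqref{eq:1.1} for all time, and Ecker--Huisken \cite{EH} derived gradient bounds for entire graphs from the monotonicity formula of \cite{H90}. Takasao \cite{Tak} adapted this method to bounded transport terms. The closest result to ours is that of Mizuno--Takasao \cite{MT}. They assume that $\Omega$ is convex and that $\vec f\in L^q_tL^p_x$ on $\Gamma_t$ with $\frac np+\frac2q<1$, and they prove
\begin{equation}\label{eq:1.2}
\sqrt{1+|du|^2}\le4(1+\|du_0\|_\infty^2)
\end{equation}
for a short time. They also discuss counterexamples for $\frac np+\frac2q>1$. The critical line $\frac np+\frac2q=1$ is left open.

Non-convex domains have been treated by Jang--Kwon--Mitake--Tran \cite{JKMT} and Jang \cite{J}, for time independent forcing terms with bounded derivatives. The regularity theory of Brakke flows \cite{KT,ST} allows rough transport terms, but it requires $\frac np+\frac2q<1$ and closeness to a plane. For curves in the plane, Liu--Tonegawa \cite{LT} constructed weak solutions with a critical forcing term; see also Tashiro \cite{Tas}. For other nonlinear equations, Lorentz spaces with second index one are known to give borderline gradient bounds \cite{ABM,DKM,KM}.

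We prove an estimate on the critical line, for every smooth bounded domain. It concerns the angle $\arctan|du|$, and in this variable it is linear in $\vec f$, with a constant that does not depend on the solution. This gives the sharp relation between the initial slope, the size of $\vec f$ and the existence time. We also find all the critical mixed Lorentz spaces in which a gradient bound holds.

For $n\ge2$ and $p<\infty$ we follow \cite{MT} in using a weighted monotonicity formula with a reflected kernel. Such reflections go back to Gr\"uter--Jost \cite{GJ}, and reflected heat kernels appear in \cite{MTo,Kag}. The new point is the weight, which is a high power of the excess of the angle over a barrier. The density ratios of this weight satisfy a closed inequality, so no bound for the area or the slope of $\Gamma_t$ is needed. For $p=\infty$ we use the two-point maximum principle of Andrews--Clutterbuck \cite{AC09,AC13}, after a conformal change which makes the boundary convex, as in Wang \cite{W}. For $n=1$ we reduce to bounded forcing by a nonlinear variation of constants, in the spirit of the Alekseev--Gr\"obner formula.

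Section~\ref{sec:2} contains the notation and the main results. The monotonicity formula is proved in Section~\ref{sec:3}, the gradient estimates in Section~\ref{sec:4}, and the existence theorem in Section~\ref{sec:5}. Section~\ref{sec:6} shows that the estimates are optimal. Section~\ref{sec:7} gives a negative answer to a question in \cite{MT} on global existence.

\section{Preliminaries and main results}\label{sec:2}

\subsection{Notation}
We write $X=(x,x_{n+1})$, $\vec e=(0,\dots,0,1)$ and $\vec\nu=(\nu,0)$. The gradients in $\R^n$ and $\R^{n+1}$ are $d$ and $D$. The gradient, divergence and Laplacian of $\Gamma_t$ are $\nabla$, $\Div_{\Gamma_t}$ and $\Delta$. We put
\begin{gather*}
v:=\sqrt{1+|du|^2},\qquad v_0:=\sqrt{1+|du_0|^2},\\
\theta:=\arctan|du|,\qquad\Theta(t):=\sup_\Omega\theta(\cdot,t),\\
\M u:=v\Div\frac{du}v=\sum_{i,j}a_{ij}(du)\partial_{ij}u,\qquad a_{ij}(P):=\delta_{ij}-\frac{P_iP_j}{1+|P|^2},
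\end{gather*}
and
\begin{equation}\label{eq:2.1}
V:=\frac{\partial_tu}v,\qquad H:=\frac{\M u}v,\qquad g:=V-H.
\end{equation}
The first line of \eqref{eq:1.1} says that $g=\vec f\cdot\vec n$. Let $\II$ be the second fundamental form of $\partial\Omega$, taken positive for a ball. Let $\kappa_\Omega$ be the least nonnegative number with $\II\ge-\kappa_\Omega$. It vanishes when $\Omega$ is convex.

If $h^*$ is the decreasing rearrangement of $|h|$, the Lorentz norm $\|h\|_{L^{p,r}}$ is the norm of $s^{1/p}h^*(s)$ in $L^r(ds/s)$. We read $L^{\infty,r}$ as $L^\infty$. Recall that $L^{p,1}\subset L^{p,p}=L^p\subset L^{p,\infty}$. Using the measure $\mathscr H^n$ on $\Gamma_t$, we set
\[
\|h\|_{L^{q,s}_tL^{p,r}_x(0,T)}:=\bigl\|\,t\mapsto\|h(\cdot,t)\|_{L^{p,r}(\Gamma_t)}\bigr\|_{L^{q,s}(0,T)}.
\]

Let $u_0\in W^{1,\infty}(\Omega)$. A \emph{classical solution} on $(0,T_0)$ is a solution of \eqref{eq:1.1} in $C(\Ob\times[0,T_0))\cap C^{2,1}(\Ob\times(0,T_0))$ which attains its initial slope, in the sense that $\liminf_{t\downarrow0}\|du(\cdot,t)\|_\infty\le\|du_0\|_\infty$. The last condition holds if $du$ is continuous up to $t=0$.

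Normal coordinates near $\partial\Omega$ make the double of $\Ob$ a closed smooth manifold with a continuous metric. By mollifying even extensions and symmetrizing, we obtain two approximation properties.
\begin{itemize}
\item[(A1)] A $C^{2,1}$ function with $du\cdot\nu=0$ is, on compact time intervals, a $C^{2,1}$ limit of smooth even functions on the double. These also satisfy the Neumann condition.
\item[(A2)] Every $u_0\in W^{1,\infty}(\Omega)$ is a uniform limit of smooth functions $u_0^k$ with $du_0^k\cdot\nu=0$ and $\limsup_k\|du_0^k\|_\infty\le\|du_0\|_\infty$.
\end{itemize}

\subsection{Main results}
Fix $0<T_0<\infty$.

\begin{theorem}[A priori estimate for the angle]\label{thm:1}
Let $n<p\le\infty$ and $\frac np+\frac2q=1$. There is a constant $C=C(n,p,\Omega,T_0)$ such that every classical solution of \eqref{eq:1.1} on $(0,T_0)$ satisfies, for $0<t<T_0$,
\begin{equation}\label{eq:2.2}
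\begin{split}
\arctan\|du(\cdot,t)\|_\infty&\le\arctan\bigl(e^{C\kappa_\Omega\sqrt t}\,\|du_0\|_\infty\bigr)\\
&\quad+C\|\vec f\cdot\vec n\|_{L^{q,1}_tL^{p,\infty}_x(0,t)}.
\end{split}
\end{equation}
\end{theorem}

The norm in \eqref{eq:2.2} is invariant under the scaling $\vec f\mapsto r\vec f(rX,r^2t)$ of the equation. For convex $\Omega$ the theorem reads $\Theta(t)\le\Theta(0)+C\|\vec f\cdot\vec n\|$. This is the estimate that Duhamel's formula gives for the heat equation, with the angle in place of the slope. Taking cosines in \eqref{eq:2.2}, we get
\begin{equation}\label{eq:2.3}
\frac1{\|v(\cdot,t)\|_\infty}\ge\frac{e^{-C\kappa_\Omega\sqrt t}}{\|v_0\|_\infty}-C\|\vec f\cdot\vec n\|_{L^{q,1}_tL^{p,\infty}_x(0,t)}.
\end{equation}
In the range of \cite{MT} this has the following consequence.

\begin{corollary}\label{cor:1}
Let $1\le p,q\le\infty$ and $\varsigma:=1-\frac np-\frac2q>0$. There is a constant $c=c(n,p,q,\Omega,T_0)>0$ such that every classical solution on $(0,T_0)$ satisfies $\|v(\cdot,t)\|_\infty\le2\|v_0\|_\infty$ for
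\[
0<t<\min\Bigl\{T_0,\ c,\ c\bigl(\|v_0\|_\infty\|\vec f\|_{L^q_tL^p_x(0,T_0)}\bigr)^{-2/\varsigma}\Bigr\}.
\]
\end{corollary}

Compared with \eqref{eq:1.2}, convexity is not assumed and the bound is linear in $\|v_0\|_\infty$. The proof in \cite{MT} needs the norm of $\vec f$ on the time interval to be of order $\|v_0\|_\infty^{-4}$, whereas \eqref{eq:2.3} needs only order $\|v_0\|_\infty^{-1}$. Theorem~\ref{thm:4} shows that this order and the existence time in the corollary are sharp. Theorem~\ref{thm:3} shows that $L^{q,1}_t$ cannot be replaced by any larger space $L^{q,s}_t$, and that $p=n$ must be excluded.

As an application we obtain classical solutions on arbitrary smooth bounded domains.

\begin{theorem}[Existence of a classical solution]\label{thm:2}
Let $u_0\in W^{1,\infty}(\Omega)$, and let $\vec f$ be bounded and uniformly H\"older continuous on $\Ob\times\R\times[0,T_0]$. Then \eqref{eq:1.1} has a classical solution on $(0,T)$, where
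\[
T=\min\bigl\{T_0,\ c,\ c(\|v_0\|_\infty\|\vec f\|_\infty)^{-2}\bigr\},\qquad c=c(n,\Omega,T_0)>0.
\]
\end{theorem}

Uniqueness can fail under these hypotheses. If $\vec f=\min\{|x_{n+1}|^{1/2},1\}\vec e$ and $u_0=0$, then both $0$ and $t^2/4$ are solutions for $t<2$.

\section{Monotonicity of the angle}\label{sec:3}

From here until the proof of Theorem~\ref{thm:1}, $u$ is any smooth even function on the double of $\Ob$ for $0\le t\le T$, and $g$ is defined by \eqref{eq:2.1}. We fix
\[
L>\|du(\cdot,0)\|_\infty,\qquad\ell:=\sqrt{1+L^2},\qquad\kappa\in(\kappa_\Omega,\kappa_\Omega+1].
\]
We assume $T\le T_1$, where $T_1\le1$ is small. The constants $T_1$, $C$, $C_0$ and $c$ depend only on $n$, $p$ and $\Omega$.

Choose $b\in C_c^\infty([0,1))$ with $0\le b\le1$ and $b'(0)=-1$, and set
\[
\beta(x):=\kappa\sqrt T\,b\Bigl(\frac{\dist(x,\partial\Omega)}{\sqrt T}\Bigr),\qquad\lambda:=n\|d^2\beta\|_\infty+2\|d\beta\|_\infty^2,
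\]
where $d^2\beta$ is measured in the operator norm. For small $T_1$ the function $\beta$ is smooth, $|d\beta|\le C\kappa$ and $\lambda\le C\kappa/\sqrt T$. Hence
\begin{equation}\label{eq:3.1}
\begin{gathered}
\beta\ge0,\qquad d\beta\cdot\nu=\kappa\ \text{ on }\partial\Omega,\\
e^{\beta+\lambda t}\le K:=e^{C_0\kappa\sqrt T}\le2\quad\text{for }0\le t\le T.
\end{gathered}
\end{equation}

Let $\Dt$ be the time derivative along the trajectories $\dot X=V\vec n$. Since $\Delta X=H\vec n$, a function $\varphi(X,t)$ on the ambient space satisfies
\begin{equation}\label{eq:3.2}
\begin{split}
\Dt\varphi&=\partial_t\varphi+V\,\vec n\cdot D\varphi,\\
\Delta\varphi&=(I-\vec n\otimes\vec n):D^2\varphi+H\,\vec n\cdot D\varphi.
\end{split}
\end{equation}
The Neumann condition makes $\vec\nu$ the outer conormal of $\Gamma_t$. It also gives $\frac d{dt}\int_{\Gamma_t}\varphi\dH=\int_{\Gamma_t}(\Dt\varphi-HV\varphi)\dH$, with no boundary term.

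We first compute the evolution of the angle.

\begin{lemma}\label{lem:3.1}
On $\{\theta>0\}$ define the unit tangent field $\xi:=(\vec e-\cos\theta\,\vec n)/\sin\theta$. On this set,
\begin{equation}\label{eq:3.3}
(\Dt-\Delta)\theta\le\Div_{\Gamma_t}(g\xi)+\frac{n-1}4g^2\cot\theta.
\end{equation}
At boundary points of this set, $\xi\cdot\vec\nu=0$ and $\nabla\theta\cdot\vec\nu\le\kappa\sin\theta\cos\theta$.
\end{lemma}

\begin{proof}
Let $A=-\nabla\vec n$ be the shape operator, whose trace is $H$. The standard identities $\Dt\vec n=-\nabla V$ and $\Delta\vec n=-\nabla H-|A|^2\vec n$, together with $\cos\theta=\vec n\cdot\vec e$, give
\[
(\Dt-\Delta)\cos\theta=|A|^2\cos\theta-\sin\theta\,\xi\cdot\nabla g,\qquad\nabla\theta=A\xi.
\]
Therefore
\[
(\Dt-\Delta)\theta=\xi\cdot\nabla g-\cot\theta\,(|A|^2-|A\xi|^2).
\]
From $\Div_{\Gamma_t}(\sin\theta\,\xi)=H\cos\theta$ we get $\Div_{\Gamma_t}\xi=H'\cot\theta$, where $H':=H-\xi\cdot A\xi$. Consequently
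\[
(\Dt-\Delta)\theta=\Div_{\Gamma_t}(g\xi)-\cot\theta\,\bigl(gH'+|A|^2-|A\xi|^2\bigr).
\]
Since $H'$ is the trace of $A$ on $\xi^\perp$, we have $H'^2\le(n-1)(|A|^2-|A\xi|^2)$. Young's inequality yields \eqref{eq:3.3}.

On the boundary both $\vec e$ and $\vec n$ are orthogonal to $\vec\nu$, and hence so is $\xi$. Differentiating $du\cdot\nu=0$ in the tangential direction $du$ gives $d^2u(du,\nu)=-\II(du,du)$. Thus
\[
\nabla\theta\cdot\vec\nu=-\frac{\II(du,du)}{|du|\,v^2}\le\kappa\frac{|du|}{v^2}=\kappa\sin\theta\cos\theta.\qedhere
\]
\end{proof}

In the rest of this section $2<p<\infty$ and $m:=p+1$. For $Y\in\Ob\times\R$ and $\tau:=s-t\in(0,2]$, put
\[
\rho_1:=\frac1{(4\pi\tau)^{n/2}}\exp\Bigl(-\frac{|X-Y|^2}{4\tau}\Bigr),\qquad\hat\rho:=\frac1{\tau^{n/2}}\exp\Bigl(-\frac{|X-Y|^2}{45\tau}\Bigr).
\]
For a unit vector $\vec w$ and a function $\varphi\ge0$, let
\[
\mathcal L_{\vec w}\varphi:=\partial_t\varphi+(I-\vec w\otimes\vec w):D^2\varphi+\frac{(\vec w\cdot D\varphi)^2}\varphi,
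\]
with $0/0=0$. Huisken's identity \cite{H90} is $\mathcal L_{\vec w}\rho_1=0$. The next lemma is a variant of the reflected kernel of \cite{MTo,MT,Kag}.

\begin{lemma}\label{lem:3.2}
For each $(Y,s)$ there is a smooth function $\rho(X,t)\ge\rho_1$, defined for $X\in\Ob\times\R$ and $0<\tau\le2$, such that for all unit vectors $\vec w$
\[
\rho+\sqrt\tau\,|D\rho|\le C\hat\rho,\qquad\mathcal L_{\vec w}\rho\le C\tau^{-1/2}\hat\rho,
\]
and $D\rho\cdot\vec\nu\ge m\kappa\rho$ on $\partial\Omega\times\R$.
\end{lemma}

\begin{proof}
On a thin collar of $\partial\Omega$ in $\Ob$, the reflection $x\mapsto\tilde x$ across $\partial\Omega$ is smooth and $\dist(\tilde x,\Omega)=\dist(x,\partial\Omega)$. With $\tilde X=(\tilde x,x_{n+1})$ it follows that
\[
\dist(x,\partial\Omega)\le|\tilde X-Y|,\qquad|X-Y|\le3|\tilde X-Y|.
\]
Let $\rho_2(X,t):=\rho_1(\tilde X,t)$. The Jacobian of $X\mapsto\tilde X$ differs from an orthogonal matrix $O$ by at most $C\dist(x,\partial\Omega)$, and the second derivatives of this map are bounded. The chain rule and $\mathcal L_{O\vec w}\rho_1=0$ give
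\[
\mathcal L_{\vec w}\rho_2\le C\Bigl(\frac{|\tilde X-Y|}\tau+\frac{|\tilde X-Y|^3}{\tau^2}\Bigr)\rho_2\le C\tau^{-1/2}\hat\rho.
\]
Likewise $\rho_i+\sqrt\tau|D\rho_i|\le C\hat\rho$ for $i=1,2$. On the boundary, $D(\rho_1+\rho_2)\cdot\vec\nu=0$.

Take a cut-off function $\chi(x)$ supported in the collar and equal to $1$ near $\partial\Omega$. Take also a smooth function $\omega_0(x)\ge1$ with $d\omega_0\cdot\nu\ge m(\kappa_\Omega+1)\omega_0$ on $\partial\Omega$. We define $\rho:=\omega_0\rho_1+\omega_0\chi^2\rho_2$. Only the bound for $\mathcal L_{\vec w}\rho$ remains to be checked. For $\omega=\omega_0$ and for $\omega=\omega_0\chi^2$ we have $|D\omega|^2\le C\omega$, and so
\[
\mathcal L_{\vec w}(\omega\rho_i)\le\omega\mathcal L_{\vec w}\rho_i+C(|D\rho_i|+\rho_i)\le C\tau^{-1/2}\hat\rho.
\]
Finally, $\mathcal L_{\vec w}$ is subadditive by the Cauchy--Schwarz inequality.
\end{proof}

We now introduce the barrier and the weight
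\[
k(x,t):=\arctan\bigl(Le^{\beta(x)+\lambda t}\bigr),\qquad z:=(\theta-k)_+.
\]
Note that $z=0$ at $t=0$.

\begin{proposition}\label{prop:3.3}
For $0\le t\le T$ with $0<\tau\le2$,
\begin{equation}\label{eq:3.4}
\frac d{dt}\int_{\Gamma_t}z^m\rho\dH\le C\int_{\Gamma_t}\Bigl(\frac{z^m+z^{m-1}|g|}{\sqrt\tau}+z^{m-2}g^2\Bigr)\hat\rho\dH.
\end{equation}
\end{proposition}

\begin{proof}
Since $k>0$ and $m>3$, the function $z^m$ is $C^2$ and is supported where Lemma~\ref{lem:3.1} applies. By Green's formula, the left-hand side of \eqref{eq:3.4} equals $I_1+I_2+I_3$, where
\begin{align*}
I_1&=\int_{\Gamma_t}\rho\,(\Dt-\Delta)z^m\dH,\\
I_2&=\int_{\Gamma_t}z^m(\Dt\rho+\Delta\rho-HV\rho)\dH,\\
I_3&=\int_{\partial\Gamma_t}(\rho\nabla z^m-z^m\nabla\rho)\cdot\vec\nu\,d\mathscr H^{n-1}.
\end{align*}

The first derivative of $\sigma\mapsto\arctan(Le^\sigma)$ is $\sin k\cos k$, and the second derivative is no larger in absolute value. By \eqref{eq:3.2} and the choice of $\lambda$,
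\[
(\Dt-\Delta)k\ge g\,\vec n\cdot Dk\ge-C|g|.
\]
We combine this with \eqref{eq:3.3} and with $z\cot\theta\le\theta\cot\theta\le1$ to obtain
\begin{align*}
(\Dt-\Delta)z^m&\le mz^{m-1}\Div_{\Gamma_t}(g\xi)-m(m-1)z^{m-2}|\nabla z|^2\\
&\quad+C(z^{m-2}g^2+z^{m-1}|g|).
\end{align*}
Multiply by $\rho$ and integrate the first term by parts. No boundary term appears, because $\xi\cdot\vec\nu=0$. Since $-g\,\xi\cdot\nabla z-|\nabla z|^2\le g^2/4$, we find
\[
I_1\le C\int_{\Gamma_t}\bigl(z^{m-2}g^2\rho+z^{m-1}|g|(\rho+|D\rho|)\bigr)\dH.
\]

Next put $h:=H-\vec n\cdot D\rho/\rho$. By \eqref{eq:3.2},
\[
\Dt\rho+\Delta\rho-HV\rho=\mathcal L_{\vec n}\rho-\rho\,h(h+g)\le\mathcal L_{\vec n}\rho+\tfrac14g^2\rho.
\]
As $z\le\pi/2$, Lemma~\ref{lem:3.2} bounds $I_1+I_2$ by the right-hand side of \eqref{eq:3.4}.

At boundary points where $z>0$, Lemma~\ref{lem:3.1} and \eqref{eq:3.1} give
\[
\nabla z\cdot\vec\nu\le\kappa(\sin\theta\cos\theta-\sin k\cos k)\le\kappa z.
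\]
The integrand of $I_3$ is therefore at most $z^m(m\kappa\rho-D\rho\cdot\vec\nu)\le0$.
\end{proof}

\section{Gradient estimates}\label{sec:4}

Let $p$ and $q$ be as in Theorem~\ref{thm:1}, so that $2\le q<\infty$. Put
\[
G(t):=\|g(\cdot,t)\|_{L^{p,\infty}(\Gamma_t)},\qquad\varepsilon:=\|G\|_{L^{q,1}(0,T)}.
\]
The function $G$ is continuous. We have $\frac12+\frac n{2p}=1-\frac1q$ and $\frac np=1-\frac2q$. The Hardy--Littlewood rearrangement inequality and the inclusion $L^{q,1}\subset L^{q,2}$ then give, for $t\le T$,
\begin{equation}\label{eq:4.1}
\int_0^t\frac{G(t')\,dt'}{(t-t')^{\frac12+\frac n{2p}}}\le\varepsilon,\qquad\int_0^t\frac{G(t')^2\,dt'}{(t-t')^{\frac np}}\le C\varepsilon^2.
\end{equation}
Our aim is the short time estimate
\begin{equation}\label{eq:4.2}
\Theta(T)\le\arctan(KL)+C\varepsilon.
\end{equation}

\begin{proposition}\label{prop:4.1}
Estimate \eqref{eq:4.2} holds if $2\le n<p<\infty$.
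\end{proposition}

\begin{proof}
Define $M\ge0$ by
\[
M^m:=\sup\Bigl\{r^{-n}\int_{\Gamma_t\cap B_r(Y)}z^m\dH:\ 0\le t\le T,\ 0<r\le\sqrt T,\ Y\in\Ob\times\R\Bigr\}.
\]
It is finite because $u$ is smooth. Letting $r\downarrow0$ shows that $z\le CM$. Since $k\le\arctan(KL)$, it suffices to prove $M\le C\varepsilon$. We may assume $M>0$.

For $\tau\le2T$, let $\mu$ be the measure $\hat\rho\,\mathscr H^n$ on $\Gamma_t$. Cover $\Ob\times\R$ by balls of radius $\sqrt{\tau/2}$ centered on a maximal $\sqrt{\tau/2}$-separated subset, and sum the Gaussian weights. This gives
\begin{equation}\label{eq:4.3}
\int z^m\,d\mu\le CM^m,\qquad\mu(\{z>y\})\le C(M/y)^m\quad(y>0).
\end{equation}
Also $\mu(\{|g|>y\})\le\tau^{-n/2}(G/y)^p$. Since $p>2$, it follows for $j=1,2$ and for every measurable set $S$ that
\[
\int_S|g|^j\,d\mu\le C\bigl(\tau^{-\frac n{2p}}G\bigr)^j\mu(S)^{1-\frac jp}.
\]
We apply this to $S=\{z>y\}$ and integrate in $y$. Using \eqref{eq:4.3} and $m=p+1$,
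\begin{equation}\label{eq:4.4}
\begin{split}
\int z^{m-j}|g|^j\,d\mu&\le C\bigl(\tau^{-\frac n{2p}}G\bigr)^j\int_0^{CM}y^{m-j-1}\Bigl(\frac My\Bigr)^{m(1-\frac jp)}dy\\
&\le C\bigl(\tau^{-\frac n{2p}}G\bigr)^jM^{m-j}.
\end{split}
\end{equation}
The integral converges because the total power of $y$ is $\frac jp-1$.

Now take $(t,r,Y)$ as in the definition of $M$, and let $s=t+r^2\le2T$. At time $t$ we have $\rho\ge\rho_1\ge cr^{-n}$ on $B_r(Y)$. Integrate \eqref{eq:3.4} over $(0,t)$, and use \eqref{eq:4.3}, \eqref{eq:4.4} and \eqref{eq:4.1}, noting that $s-t'\ge t-t'$. Taking the supremum over $(t,r,Y)$, we arrive at
\[
M^m\le C\bigl(\sqrt T\,M^m+\varepsilon M^{m-1}+\varepsilon^2M^{m-2}\bigr).
\]
For small $T_1$ the first term on the right is absorbed, and $M\le C\varepsilon$ follows.
\end{proof}

The two remaining cases, $p=\infty$ and $n=1$, rest on the following lemma.

\begin{lemma}\label{lem:4.2}
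Let $F\ge0$ be continuous on $[0,T]$, and suppose that $|\partial_tu-\M u|\le\ell F(t)$ at all points where $v\le5\ell$. If
\[
\varepsilon_F:=\sup_{0<t\le T}\int_0^t\frac{F(s)}{\sqrt{t-s}}\,ds\le\frac1{3\ell},
\]
then $|du|\le K(L+3\ell^2\varepsilon_F)$ on $\Ob\times[0,T]$.
\end{lemma}

\begin{proof}
Let $a:=1/(5\ell^2)$, and for $r\ge0$ define
\[
\phi(r,t):=e^{\lambda t}\Bigl(Lr+2\ell\int_0^tF(s)\erf\Bigl(\frac r{2\sqrt{a(t-s)}}\Bigr)ds\Bigr).
\]
Primes on $\phi$ denote derivatives in $r$. We have $\phi(0,t)=0$ and $\phi(r,0)=Lr$. For $r>0$,
\begin{equation}\label{eq:4.5}
\begin{gathered}
L\le\phi'\le e^{\lambda t}(L+3\ell^2\varepsilon_F),\qquad\phi''\le0,\qquad r\phi'\le\phi,\\
\partial_t\phi\ge a\phi''+\lambda\phi+2\ell F.
\end{gathered}
\end{equation}
In particular $e^\beta\phi'\le4\ell$.

Let $\delta(x,y)$ be the distance in $\Ob$ for the metric $e^{2\beta}dx^2$. The boundary is strictly convex in this metric, because $\II+d\beta\cdot\nu>0$. Hence any two distinct points are joined by a minimizing geodesic, which can touch $\partial\Omega$ only at its end points and is transversal there (see \cite[Chapter 3]{PSU}). We claim that, for every $\epsilon>0$,
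\[
Z(x,y,t):=u(x,t)-u(y,t)-\phi(\delta(x,y),t)-\epsilon(1+t)<0.
\]
Letting $\epsilon\downarrow0$ and then $y\to x$ gives the lemma, by \eqref{eq:4.5} and \eqref{eq:3.1}.

The claim holds for $t=0$, since $\beta\ge0$, and it holds for $x=y$. If it fails, there is a first time $t>0$ at which $Z(x,y,t)=0$ for some $x\ne y$. Let $\gamma:[0,S]\to\Ob$ be a minimizing geodesic from $y$ to $x$, parametrized by Euclidean arc length. Its equation is
\[
\gamma''=d\beta-(d\beta\cdot\gamma')\gamma'.
\]
Since $\phi$ is increasing, $\gamma$ maximizes
\begin{equation}\label{eq:4.6}
u(\text{end point},t)-u(\text{initial point},t)-\phi(\text{length},t)
\end{equation}
among all paths in $\Ob$, where length refers to $e^{2\beta}dx^2$. Below, $\delta=\delta(x,y)$, and $\phi$ and its derivatives are evaluated at $(\delta,t)$.

Suppose that an end point lay on $\partial\Omega$, and move it in the direction $-\nu$. To first order $u$ does not change, while the length strictly decreases by transversality. This contradicts maximality. So $\gamma$ lies in $\Omega$, and the first variation of \eqref{eq:4.6} gives
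\begin{equation}\label{eq:4.7}
du(x)=\phi'e^{\beta(x)}\gamma'(S),\qquad du(y)=\phi'e^{\beta(y)}\gamma'(0).
\end{equation}
Thus $v\le5\ell$ at $x$ and at $y$.

Choose an orthonormal frame $E_1,\dots,E_{n-1}$ normal to $\gamma'$ with $E_i'=-(E_i\cdot d\beta)\gamma'$. The path $\gamma+hE_i$ has length
\[
\int_0^Se^{\beta(\gamma+hE_i)}\bigl(1-h\,E_i\cdot d\beta(\gamma)\bigr)\,ds.
\]
At $h=0$ its first derivative vanishes, and its second derivative is at most $\|d^2\beta\|_\infty\delta$. The maximality of \eqref{eq:4.6} gives
\begin{equation}\label{eq:4.8}
d^2u(x)(E_i,E_i)-d^2u(y)(E_i,E_i)\le\|d^2\beta\|_\infty\,\delta\phi'.
\end{equation}

Next extend $\gamma$ slightly as a geodesic. Let $\Lambda(h)$ be the length of its restriction to $[-h/v(y),\,S+h/v(x)]$, and let $B:=\beta\circ\gamma$. By \eqref{eq:4.7}, with $\phi'$ regarded as a fixed number,
\begin{gather*}
\Lambda'(0)=\frac{e^{\beta(x)}}{v(x)}+\frac{e^{\beta(y)}}{v(y)}\ge\frac2{\sqrt{1+\phi'^2}}\ge\sqrt a,\\
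\Lambda''(0)=\int_0^S\frac d{ds}\Bigl(\frac{e^BB'}{1+\phi'^2e^{2B}}\Bigr)ds\le\bigl(\|d^2\beta\|_\infty+2\|d\beta\|_\infty^2\bigr)\delta.
\end{gather*}
Since $du\cdot\gamma''=0$ at both end points and $\phi''\le0$, maximality now gives
\begin{equation}\label{eq:4.9}
\frac{d^2u(x)(\gamma',\gamma')}{v(x)^2}-\frac{d^2u(y)(\gamma',\gamma')}{v(y)^2}\le a\phi''+\phi'\Lambda''(0).
\end{equation}

By \eqref{eq:4.7}, $\M u=\sum_id^2u(E_i,E_i)+v^{-2}d^2u(\gamma',\gamma')$ at both points. Adding \eqref{eq:4.8} and \eqref{eq:4.9}, we get $\M u(x)-\M u(y)\le a\phi''+\lambda\delta\phi'$. With \eqref{eq:4.5} this yields
\[
0\le\partial_tZ\le a\phi''+\lambda\phi+2\ell F-\partial_t\phi-\epsilon\le-\epsilon,
\]
which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:4.3}
Estimate \eqref{eq:4.2} holds if $p=\infty$, and also if $1=n<p<\infty$.
\end{proposition}

\begin{proof}
We have $\frac\pi2-\arctan L\le\frac\pi{2\ell}$. So \eqref{eq:4.2} is trivial unless $\varepsilon\le c/\ell$, where $c$ may be chosen small. The derivative of $\arctan$ is at most $\ell^{-2}$ on $[L,\infty)$. It therefore suffices to prove
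\begin{equation}\label{eq:4.10}
\|du(\cdot,T)\|_\infty\le K(L+C\ell^2\varepsilon).
\end{equation}
For $p=\infty$ this follows from Lemma~\ref{lem:4.2} with $F=5G$ and from \eqref{eq:4.1}, because $\partial_tu-\M u=vg$.

Let $n=1$ and $1<p<\infty$. Suppose that $v\le5\ell$ on $[0,T']$ for some $0<T'\le T$. We shall prove \eqref{eq:4.10} at time $T'$. For small $c$ this gives $|du|\le4\ell$, and so $v<5\ell$, at that time. By continuity we may then take $T'=T$.

The double of $\Ob$ is a circle. For $0\le t\le T'$, let $U(x,\sigma,t)$ solve the unforced problem
\[
\partial_\sigma U=\M U=\partial_x(\arctan\partial_xU),\qquad U(\cdot,0,t)=u(\cdot,t)
\]
on this circle. The solution exists for all $\sigma\ge0$, is even, and is smooth in $(x,\sigma,t)$. By the maximum principle, $|\partial_xU|\le\|du(\cdot,t)\|_\infty$. The function $W:=\partial_tU-\partial_\sigma U$ satisfies
\[
\partial_\sigma W=\partial_x\Bigl(\frac{\partial_xW}{1+(\partial_xU)^2}\Bigr),\qquad W(\cdot,0,t)=(vg)(\cdot,t).
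\]
The coefficient of this linear equation is at least $(5\ell)^{-2}$. Its solution operator is a contraction in $L^\infty$. By Nash's estimate \cite{N}, which uses only the lower bound for the coefficient, it maps $L^1$ to $L^\infty$ with norm at most $C\ell\sigma^{-1/2}$ for $\sigma\le1$. We split $g$ at height $y=\sigma^{-1/(2p)}G(t)$ and use $v\,dx=d\mathscr H^1$ to get
\begin{equation}\label{eq:4.11}
|W(x,\sigma,t)|\le5\ell y+C\ell\sigma^{-\frac12}G(t)^py^{1-p}\le C\ell\sigma^{-\frac1{2p}}G(t).
\end{equation}
If $G(t)=0$, then $W(\cdot,\cdot,t)=0$ and the last bound is trivial.

Now consider
\[
\tilde u(x,s):=U(x,T'-s,2s-T'),\qquad T'/2\le s\le T'.
\]
Its slope at $s=T'/2$ is less than $L$, and $\tilde u(\cdot,T')=u(\cdot,T')$. Moreover $\partial_s\tilde u-\M\tilde u=2W$. By \eqref{eq:4.11}, $\tilde u$ satisfies the first hypothesis of Lemma~\ref{lem:4.2} with
\[
F(s)=C(T'-s)^{-\frac1{2p}}G(2s-T').
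\]
For $s<T'$ and $t=2s-T'$, we have by \eqref{eq:4.1}
\[
\int_{T'/2}^s\frac{F(s')\,ds'}{\sqrt{s-s'}}\le C\int_0^t\frac{G(t')\,dt'}{(t-t')^{\frac12+\frac1{2p}}}\le C\varepsilon.
\]
Apply the lemma on $[T'/2,s]$ and let $s\uparrow T'$. This proves \eqref{eq:4.10} at time $T'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $u$ be a classical solution, and let $0<t_1<t_2<T_0$ with $t_2-t_1\le T_1$. Approximate $u$ on $[t_1,t_2]$ as in (A1). The corresponding functions $g$ and $v$ converge uniformly, and hence so does $G$. Thus \eqref{eq:4.2} holds for $u$ on $[t_1,t_2]$, by Propositions~\ref{prop:4.1} and~\ref{prop:4.3}. Write $\Phi_K(\vartheta):=\arctan(K\tan\vartheta)$. Letting $L\downarrow\|du(\cdot,t_1)\|_\infty$ and $\kappa\downarrow\kappa_\Omega$, we obtain
\[
\Theta(t_2)\le\Phi_K(\Theta(t_1))+C\|\vec f\cdot\vec n\|_{L^{q,1}_tL^{p,\infty}_x(t_1,t_2)},\qquad K=e^{C_0\kappa_\Omega\sqrt{t_2-t_1}}.
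\]
The map $\Phi_K$ is increasing and $K$-Lipschitz, and $\Phi_K\circ\Phi_{K'}=\Phi_{KK'}$. Given $t_1<t<T_0$, divide $[t_1,t]$ into $\lceil T_0/T_1\rceil$ equal intervals and iterate this inequality. Then let $t_1\downarrow0$ along a sequence that realizes the lower limit of $\|du(\cdot,t_1)\|_\infty$. This gives \eqref{eq:2.2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
Define $\bar q<q$ by $\frac np+\frac2{\bar q}=1$. H\"older's inequality gives $\|G\|_{L^{\bar q,1}(0,t)}\le Ct^{\varsigma/2}\|G\|_{L^q(0,t)}$. For small $c$, the right-hand side of \eqref{eq:2.3}, with $\bar q$ in place of $q$, is then at least $(\frac34-\frac14)\|v_0\|_\infty^{-1}$.
\end{proof}

\section{Existence of classical solutions}\label{sec:5}

We use two standard facts about quasilinear parabolic equations with Neumann conditions; see \cite[Chapters V, VI]{LSU} and \cite[Chapters XII, XIII]{Lie}, and compare \cite[Section 5]{MT}. Neither requires convexity. Let $\vec f$ be as in Theorem~\ref{thm:2}.
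\begin{itemize}
\item[(S1)] If $u_0$ is smooth and $du_0\cdot\nu=0$, then \eqref{eq:1.1} has a solution in $C^{2,1}(\Ob\times[0,T_*))$, where either $T_*=T_0$ or $du$ is unbounded as $t\uparrow T_*$.
\item[(S2)] Bounds for $u$ and $du$ on $\Ob\times(0,T)$ imply, for some $\alpha>0$ and every $\epsilon>0$, a bound for $u$ in $C^{2+\alpha,1+\alpha/2}(\Ob\times[\epsilon,T))$. This bound does not depend on higher norms of $u_0$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Take $u_0^k$ as in (A2), with $\sqrt{1+|du_0^k|^2}\le2\|v_0\|_\infty$, and let $u^k$ be the solutions given by (S1). Apply Corollary~\ref{cor:1} with $p=q=\infty$. For a suitable $c$, each $u^k$ exists on $(0,T)$ and satisfies $\sqrt{1+|du^k|^2}\le4\|v_0\|_\infty$ there.

For fixed $j$, the function $w=u^k-u_0^j$ satisfies the Neumann condition, and $\partial_tw-\sum_{i,l}a_{il}(du^k)\partial_{il}w$ is bounded by a constant $C_j$ independent of $k$. The maximum principle gives
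\begin{equation}\label{eq:5.1}
\|u^k(\cdot,t)-u_0^j\|_\infty\le\|u_0^k-u_0^j\|_\infty+C_jt.
\end{equation}
By (S2), a subsequence of $u^k$ converges locally in $C^{2,1}(\Ob\times(0,T))$ to a function $u$ that satisfies the equation and the boundary condition. By \eqref{eq:5.1}, $u(\cdot,t)\to u_0$ uniformly as $t\downarrow0$. Finally, we apply \eqref{eq:2.2} with $p=\infty$ to $u^k$ and pass to the limit. This shows that $\limsup_{t\downarrow0}\|du(\cdot,t)\|_\infty\le\|du_0\|_\infty$.
\end{proof}

\section{Optimality}\label{sec:6}

In this section we assume, after a translation, that $0\in\Omega$. We fix $\eta\in C_c^\infty(B_1)$ with $\eta(x)=x_1$ on $B_{1/2}$. The first example concerns the function space.

\begin{theorem}\label{thm:3}
Let $n\le p\le\infty$, $\frac np+\frac2q=1$ and $1<s\le\infty$. For every $\epsilon>0$ there are $T<\epsilon$, a field $\vec f$ that is smooth for $t<T$, and a smooth solution of \eqref{eq:1.1} on $[0,T)$ with $u_0=0$, such that
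\[
\|\vec f\|_{L^{q,s}_tL^{p,1}_x(0,T)}\le\epsilon\qquad\text{and}\qquad\lim_{t\uparrow T}|du(0,t)|=\infty.
\]
\end{theorem}

Together with Theorem~\ref{thm:1}, this settles the critical line. A small norm in $L^{q,s}_tL^{p,r}_x$, where $1\le r,s\le\infty$, yields a gradient bound if and only if $q<\infty$ and $s=1$. In particular the bound fails in every critical Lebesgue space $L^q_tL^p_x$.

\begin{proof}
Let $J$ be large, $T:=4^{-J}$ and $\tau:=T-t$. For $j\ge J$ put
\begin{gather*}
\eta_j(x):=\frac{\eta(2^jx)}{j2^j},\qquad P_j:=\sum_{J\le i<j}\frac1i\,(1,0,\dots,0),\\
m_j:=\sum_{i,l}a_{il}(P_j+d\eta_j)\partial_{il}\eta_j.
\end{gather*}
The function $m_j$ is supported in $\mathcal A_j:=\{2^{-j-1}\le|x|\le2^{-j}\}$. All derivatives of $a_{il}$ are bounded, so $|d^im_j|\le Cj^{-1}2^{(i+1)j}$ for $i=0,1,2$. Take a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $(-\infty,\frac14]$ and $\chi=0$ on $[1,\infty)$. Define
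\[
u:=\sum_{j\ge J}\chi(4^j\tau)(\eta_j-\tau m_j),\qquad\vec f:=(\partial_tu-\M u)\,\vec e.
\]
The sum is locally finite for $t<T$, and it vanishes at $t=0$ and outside $B_{2^{-J}}$. So $u$ solves \eqref{eq:1.1} with $u_0=0$.

Let $4^{-k-1}<\tau\le4^{-k}$. On $\mathcal A_j$ with $J\le j<k$ we have $u=P_j\cdot x+\eta_j-\tau m_j$. There $\partial_tu=m_j$ and $|\M u-m_j|\le C\tau j^{-1}8^j$. On $B_{2^{-k}}$ we have
\[
u=P_k\cdot x+\chi(4^k\tau)(\eta_k-\tau m_k),
\]
so that $|\partial_tu|+|d^2u|\le Ck^{-1}2^k$. It follows that $|du(0,t)|\ge|P_k|\to\infty$, that $v\le C\log k$, and that
\[
|\vec f|\le C\sum_{j=J}^kj^{-1}2^j4^{j-k}\,\mathbf 1_{\{|x|\le2^{-j}\}}.
\]
Since $1-\frac np=\frac2q$, we obtain
\[
\|\vec f\|_{L^{p,1}(\Gamma_t)}\le C\log k\sum_{j=J}^kj^{-1}4^{j/q}4^{j-k}\le C\,\frac{\log k}k\,4^{k/q}.
\]
For $q<\infty$ and large $J$ this majorant is nonincreasing in $\tau$. Its norm in $L^{q,s}(0,T)$ is therefore at most $C$ times the $\ell^s$ norm of $(k^{-1}\log k)_{k\ge J}$. For $q=\infty$ its supremum is at most $CJ^{-1}\log J$. Both quantities tend to $0$ as $J\to\infty$.
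\end{proof}

The second example concerns the dependence on the initial slope.

\begin{theorem}\label{thm:4}
Let $n<p\le\infty$. There is $C_*=C_*(n,p)$ with the following property. For every $L\ge1$ and every sufficiently small $T>0$, there are a smooth field $\vec f$ and a smooth solution of \eqref{eq:1.1} on $[0,T)$ such that $L\le\|v_0\|_\infty\le C_*L$,
\[
\sup_{0<t<T}\|\vec f\|_{L^p(\Gamma_t)}\le\frac{C_*}L\,T^{-\frac12+\frac n{2p}},\qquad\lim_{t\uparrow T}\|du(\cdot,t)\|_\infty=\infty.
\]
\end{theorem}

On the critical line this gives $\|\vec f\|_{L^{q,1}_tL^p_x(0,T)}\le C/\|v_0\|_\infty$, so the threshold in \eqref{eq:2.3} is sharp up to a constant. For $\varsigma>0$ it gives $T\le C(\|v_0\|_\infty\|\vec f\|_{L^q_tL^p_x})^{-2/\varsigma}$. Hence the times in Corollary~\ref{cor:1} and Theorem~\ref{thm:2} have the right order.

\begin{proof}
Fix $R$ with $B_R\subset\Omega$, and let $u_0(x):=LR\,\eta(x/R)$. Near the origin, $\Gamma_0$ is the plane $x_1=x_{n+1}/L$. Write $X'=(x_2,\dots,x_{n+1})$, and take $\zeta\in C_c^\infty(\{|X'|<1\})$ with $\max\partial_{n+1}\zeta=1$. Let $r:=\sqrt T<R/2$. For $0\le t\le T$, we obtain $\Gamma_t$ from $\Gamma_0$ by replacing the piece $|X'|<r$ of this plane with
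\[
x_1=\varphi(X',t):=\frac1L\Bigl(x_{n+1}-\frac tr\,\zeta\Bigl(\frac{X'}r\Bigr)\Bigr).
\]
The minimum of $\partial_{n+1}\varphi$ is $(1-t/T)/L$. So for $t<T$ the surface $\Gamma_t$ is the graph of a smooth function $u$, which equals $u_0$ outside $B_r$. Moreover $\sup\partial_1u\ge L/(1-t/T)$.

The surfaces $\Gamma_t$ are smooth and embedded up to $t=T$. Let $\vec f$ be a smooth extension of $(V-H)\vec n$; then $u$ solves \eqref{eq:1.1}. The modified piece has area at most $Cr^n$, and on it
\[
|\vec f|\le|\partial_t\varphi|+C|D^2\varphi|\le\frac C{Lr}.
\]
On the rest of $\Gamma_t$, $|\vec f|$ is the absolute mean curvature of $\Gamma_0$, which does not depend on $r$. Since $p>n$, we get $\|\vec f\|_{L^p(\Gamma_t)}\le CL^{-1}r^{n/p-1}$ for small $r$.
\end{proof}

\section{Final remark}\label{sec:7}

Mizuno and Takasao \cite[Section 7]{MT} expected that \eqref{eq:1.1} has a global solution whenever $\vec f$ is H\"older continuous. This is not the case, even for a steady incompressible field and flat initial data. Interior blow-up of the gradient is a known phenomenon for quasilinear equations \cite{G}, and here it can be seen directly.

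\begin{proposition}
For every $\Omega$ there is a time independent, divergence free field $\vec f\in C_c^\infty(\Omega\times\R;\R^{n+1})$ such that \eqref{eq:1.1} with $u_0=0$ has no classical solution on $(0,\infty)$.
\end{proposition}

\begin{proof}
We may assume $\{|X|\le2r\}\subset\Omega\times\R$. Let $QX:=(-x_{n+1},0,\dots,0,x_1)$, and fix $\Lambda>8n\pi/r^2$. Put $\vec f(X):=\Lambda\chi(|X|)QX$, where $\chi\in C_c^\infty([0,2r))$ equals $1$ on $[0,r]$. Suppose that a global solution exists, and set
\[
Y_\pm(t):=\pm\frac r2e^{\Lambda tQ}\vec e,\qquad\varphi_\pm:=|X-Y_\pm(t)|^2+2nt.
\]
Consider a minimum point $X$ of $\varphi_\pm$ on $\Gamma_t$ with $\varphi_\pm<r^2/4$. Then $|X|<r$, and $X-Y_\pm$ is normal to $\Gamma_t$. By \eqref{eq:3.2} and the skew symmetry of $Q$, at this point
\[
(\Dt-\Delta)\varphi_\pm=2\Lambda\,Q(X-Y_\pm)\cdot(X-Y_\pm)=0.
\]
Since $\varphi_\pm\ge r^2/4$ on $\Gamma_0$, the maximum principle gives $\varphi_\pm\ge r^2/4$ on every $\Gamma_t$. So for $t<r^2/(8n)$ neither point meets $\Gamma_t$: the point $Y_+$ stays above the graph and $Y_-$ stays below it. At $t=\pi/\Lambda$ the two points have changed places. This gives $r/2<u(0,t)<-r/2$, a contradiction.
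\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM} M. Akman, A. Banerjee and I. H. Munive, \emph{Borderline gradient continuity for the normalized $p$-parabolic operator}, arXiv:2211.15246.

\bibitem{AC09} B. Andrews and J. Clutterbuck, \emph{Time-interior gradient estimates for quasilinear parabolic equations}, Indiana Univ. Math. J. \textbf{58} (2009), 351--380.

\bibitem{AC13} B. Andrews and J. Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE \textbf{6} (2013), 1013--1024.

\bibitem{DKM} P. Daskalopoulos, T. Kuusi and G. Mingione, \emph{Borderline estimates for fully nonlinear elliptic equations}, Comm. Partial Differential Equations \textbf{39} (2014), 574--590.

\bibitem{EH} K. Ecker and G. Huisken, \emph{Mean curvature evolution of entire graphs}, Ann. of Math. (2) \textbf{130} (1989), 453--471.

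\bibitem{G} Y. Giga, \emph{Interior derivative blow-up for quasilinear parabolic equations}, Discrete Contin. Dynam. Systems \textbf{1} (1995), 449--461.

\bibitem{GJ} M. Gr\"uter and J. Jost, \emph{Allard type regularity results for varifolds with free boundaries}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{13} (1986), 129--169.

\bibitem{H89} G. Huisken, \emph{Nonparametric mean curvature evolution with boundary conditions}, J. Differential Equations \textbf{77} (1989), 369--378.

\bibitem{H90} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{J} J. Jang, \emph{Capillary-type boundary value problems of mean curvature flows with force and transport terms on a bounded domain}, arXiv:2112.02715.

\bibitem{JKMT} J. Jang, D. Kwon, H. Mitake and H. V. Tran, \emph{Level-set forced mean curvature flow with the Neumann boundary condition}, arXiv:2108.01244.

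\bibitem{Kag} T. Kagaya, \emph{Convergence of the Allen--Cahn equation with a zero Neumann boundary condition on non-convex domains}, Math. Ann. \textbf{373} (2019), 1485--1528.

\bibitem{KT} K. Kasai and Y. Tonegawa, \emph{A general regularity theory for weak mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 1--68.

\bibitem{KM} T. Kuusi and G. Mingione, \emph{Borderline gradient continuity for nonlinear parabolic systems}, Math. Ann. \textbf{360} (2014), 937--993.

\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{Lie} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{LST} C. Liu, N. Sato and Y. Tonegawa, \emph{Two-phase flow problem coupled with mean curvature flow}, Interfaces Free Bound. \textbf{14} (2012), 185--203.

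\bibitem{LT} Y. Liu and Y. Tonegawa, \emph{Existence of curvature flow with forcing in a critical Sobolev space}, preprint, 2024.

\bibitem{MT} M. Mizuno and K. Takasao, \emph{Gradient estimates for mean curvature flow with Neumann boundary conditions}, NoDEA Nonlinear Differential Equations Appl. \textbf{24} (2017); arXiv:1512.03886.

\bibitem{MTo} M. Mizuno and Y. Tonegawa, \emph{Convergence of the Allen--Cahn equation with Neumann boundary conditions}, SIAM J. Math. Anal. \textbf{47} (2015), 1906--1932.

\bibitem{N} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem{PSU} G. P. Paternain, M. Salo and G. Uhlmann, \emph{Geometric inverse problems, with emphasis on two dimensions}, Cambridge Univ. Press, 2023.

\bibitem{ST} S. Stuvard and Y. Tonegawa, \emph{End-time regularity theorem for Brakke flows}, arXiv:2212.07727.

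\bibitem{Tak} K. Takasao, \emph{Gradient estimates and existence of mean curvature flow with transport term}, Differential Integral Equations \textbf{26} (2013), 141--154.

\bibitem{Tas} K. Tashiro, \emph{A note on generalized BV mean curvature flow with a critical forcing term}, arXiv:2608.05760.

\bibitem{W} F.-Y. Wang, \emph{Estimates of the first Neumann eigenvalue and the log-Sobolev constant on non-convex manifolds}, Math. Nachr. \textbf{280} (2007), 1431--1439.

\end{thebibliography}

\end{document}
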